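\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\XT}{\mathcal{X}_T}
\newcommand{\gin}{g_{\mathrm{in}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[From Boltzmann to Navier-Stokes: a short proof]{A short proof of the convergence of smooth solutions from Boltzmann to Navier-Stokes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gallagher and Tristani showed that, for small Knudsen number, the rescaled Boltzmann equation has a strong solution on any time interval where the Navier-Stokes-Fourier system has one, and that the former converges to the latter. We give a short proof of their theorem, covering large data, dimensions 2 and 3, ill-prepared data in the whole space, and infinite time intervals. It rests on an energy estimate and a first order corrector, both at a fixed Fourier frequency. It uses no spectral decomposition of the linearized semigroup, no decay rate for the fluid solution, and no $L^1$ assumption in the plane.
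\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the passage from the Boltzmann equation to the incompressible Navier-Stokes equations, which is one of the steps of Hilbert's program of deriving fluid mechanics from the motion of particles. The scaling and the formal limit are described by Bardos, Golse and Levermore in~\cite{BGL}. Our aim is to justify this limit for large strong solutions with as few tools as possible.

A first family of rigorous results relies on truncated expansions in the Knudsen number. It includes the work of Caflisch~\cite{Caflisch} on the compressible Euler limit, and those of De Masi, Esposito and Lebowitz~\cite{DEL} and Guo~\cite{Guo06} on the Navier-Stokes limit. Such expansions require very regular fluid solutions and data adapted to the expansion. Energy estimates which are uniform in the Knudsen number, as in Briant~\cite{Briant} or Jiang, Xu and Zhao~\cite{JXZ}, allow for more general data as long as they are small.

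A second family relies on the description by Ellis and Pinsky~\cite{EP} of the spectrum of the linearized equation. It starts with Nishida~\cite{Nishida} and, for the Navier-Stokes limit with small data, with Bardos and Ukai~\cite{BU}. Gallagher and Tristani~\cite{GT} removed the smallness assumption by constructing the kinetic solution as a perturbation of the fluid one, and theirs is the theorem that we prove here. It was extended to polynomial weights by Gervais~\cite{Gervais}, to a general class of collision operators by Gervais and Lods~\cite{GL}, who also gave a new derivation of the spectral theory, and to well-prepared periodic data of low regularity by Carrapatoso, Gallagher and Tristani~\cite{CGT}. All these proofs expand the eigenvalues and the eigenprojectors, split the semigroup and the Duhamel term accordingly, and estimate the pieces.

We show that the theorem of~\cite{GT} does not need this analysis. We do use an expansion, but only to first order, for a linear problem, and one frequency at a time. At a fixed frequency derivatives cost nothing, so that the usual drawbacks of expansions disappear.

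The theory of weak solutions follows a different route, for which we refer to Golse and Saint-Raymond~\cite{GSR}.

\subsection{The models}
Let $d\in\{2,3\}$, and let $\Omega$ be $\R^d$ or $\T^d=\R^d/\Z^d$. The hard-sphere collision operator is
$$
Q(f_1,f_2):=\int_{\R^d\times\Sp^{d-1}}|v-v_*|\,\big(f_{1*}'f_2'-f_{1*}f_2\big)\,d\sigma\,dv_*\,,
$$
where $f_*,f',f'_*$ are the values of $f$ at $v_*$ and at $v',v'_*:=\frac12(v+v_*\pm|v-v_*|\sigma)$. Let $M(v):=(2\pi)^{-d/2}e^{-|v|^2/2}$ and $\e\in(0,1]$. A density $f^\e=M+\e M^{\frac12}g^\e$ satisfies the rescaled Boltzmann equation $\e^2\partial_tf^\e+\e v\cdot\nabla_xf^\e=Q(f^\e,f^\e)$ exactly when
\begin{equation}\label{B}
\partial_tg^\e+\frac1\e v\cdot\nabla_xg^\e=\frac1{\e^2}Lg^\e+\frac1\e\Gamma(g^\e,g^\e)\,,
\end{equation}
where $Lh:=2\Gamma(M^{\frac12},h)$ and
\begin{equation}\label{Gamma}
\Gamma(f_1,f_2):=\frac12\int|v-v_*|\,M_*^{\frac12}\big(f_{1*}'f_2'+f_{2*}'f_1'-f_{1*}f_2-f_{2*}f_1\big)\,d\sigma\,dv_*\,.
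\end{equation}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the Hermitian product of $L^2_v$, and $\la v\ra:=1+|v|$. Following Grad~\cite{Grad}, we split
$$
L=-\nu+K\,,\qquad \nu(v):=\int|v-v_*|M_*\,d\sigma\,dv_*\,,\qquad \nu_0\la v\ra\le\nu(v)\le\nu_1\la v\ra\,,
$$
with $\nu_0>0$. The operator $K$ is bounded and symmetric on $L^2_v$ (Lemma~\ref{lem:K}), so $L$ is self-adjoint with domain $\mathcal D:=\{h:\nu h\in L^2_v\}$. It commutes with orthogonal transformations of $v$, and its kernel is
$$
N:=\operatorname{Span}\big(M^{\frac12},v_1M^{\frac12},\dots,v_dM^{\frac12},|v|^2M^{\frac12}\big)\,.
$$
Let $\Pi$ be the orthogonal projector onto $N$, and $h^\perp:=h-\Pi h$. The conservation laws read $\Pi\Gamma=0$. We shall use the classical coercivity estimate (see~\cite[Theorem~1.1]{Mouhot}, which holds for all $d\geq2$): for some $\delta_0>0$,
\begin{equation}\label{coercive}
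-\la Lh,h\ra\ge\delta_0\|\nu^{\frac12}h^\perp\|^2\,,\qquad h\in\mathcal D\,.
\end{equation}
It implies that $L^{-1}$ is bounded on $N^\perp$, and hence that $\nu L^{-1}=KL^{-1}-\mathrm{Id}$ is bounded from $N^\perp$ to $L^2_v$.

\subsection{Notation}
We fix $\ell>d/2$ and $k>d/2+1$. The notation $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $\Omega,\ell,k$. The Fourier transform in $x$ is denoted by $\widehat f(\xi)$. On the torus, integrals in $\xi$ are sums over $2\pi\Z^d$. We set $m(\xi):=\min(1,|\xi|)$ for $\xi\ne0$ and $m(0):=1$, so that the Fourier multiplier $m(D)$ is the identity on the torus.

If $E$ is a Banach space, $L^{\infty,k}_vE$ is normed by the essential supremum of $\la v\ra^k\|f(v)\|_E$, and $L^{\infty,k}_{v,0}E$ is the closed subspace where this quantity tends to zero as $|v|\to\infty$. We work with
\begin{gather*}
X=X^{\ell,k}:=L^{\infty,k}_{v,0}H^\ell_x\,,\qquad \XT:=L^{\infty,k}_{v,0}\,C([0,T],H^\ell_x)\quad(T<\infty)\,,\\
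H:=L^2_vH^\ell_x\,,\qquad Y:=L^{\infty,k}_v\big(W^{\lceil\ell\rceil,\infty}_x+H^\ell_x\big)\,.
\end{gather*}
There holds
$$
\|f\|_{\XT}=\sup_{t\le T}\|f(t)\|_X\,,\qquad\|f\|_Y\le\|f\|_X\,,\qquad\|\nu f\|_H\lesssim\|f\|_X\,,
$$
and $\nu f\in C([0,T],H)$ if $f\in\XT$. On functions with values in the finite dimensional space $N$, the norms of $X$ and $H$ are equivalent.

\subsection{Main result}
The limit system is
\begin{equation}\label{NSF}
\left\{\begin{aligned}
\partial_tu+u\cdot\nabla u-\mu_1\Delta u&=-\nabla p\,,&\qquad\Div u&=0\,,\\
\partial_t\theta+u\cdot\nabla\theta-\mu_2\Delta\theta&=0\,,&\nabla(\rho+\theta)&=0\,.
\end{aligned}\right.
\end{equation}
The entries of $A:=(v\otimes v-\frac{|v|^2}d\mathrm{Id})M^{\frac12}$ and $B:=\frac12v(|v|^2-d-2)M^{\frac12}$ belong to $N^\perp$, and the diffusion coefficients are the positive numbers
$$
\mu_1:=-\frac{1}{(d-1)(d+2)}\sum_{i,j}\la L^{-1}A_{ij},A_{ij}\ra\,,\qquad
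\mu_2:=-\frac2{d(d+2)}\sum_i\la L^{-1}B_i,B_i\ra\,.
$$
By a strong solution to~\eqref{NSF} on an interval $I$ we mean, as in~\cite{GT}, a solution which belongs to $L^\infty_tH^\ell_x\cap L^2_tH^{\ell+1}_x$ on compact subintervals, and is mean free if $\Omega=\T^d$. Then $\rho=-\theta$, the time derivative is locally in $L^2_tH^{\ell-1}_x$, and the solution is continuous with values in $H^\ell_x$.

\begin{thm}\label{main}
Let $(\rho_{\rm in},u_{\rm in},\theta_{\rm in})\in H^\ell(\Omega)$, with zero mean if $\Omega=\T^d$. With $\mathbb P$ the Leray projector, set
$$
\bar\rho_{\rm in}=-\bar\theta_{\rm in}:=\frac{2\rho_{\rm in}-d\,\theta_{\rm in}}{d+2}\,,\qquad\bar u_{\rm in}:=\mathbb Pu_{\rm in}\,.
$$
Let $I$ be either a compact interval $[0,T]$ or $\R^+$. Suppose that~\eqref{NSF} has a strong solution $(\rho,u,\theta)$ on $I$ with data $(\bar\rho_{\rm in},\bar u_{\rm in},\bar\theta_{\rm in})$, and set
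$$
g:=M^{\frac12}\Big(\rho+u\cdot v+\frac12(|v|^2-d)\,\theta\Big)\,.
$$

\noindent$\bullet$ {\rm The well-prepared case.} Let $\Omega=\T^d$ or $\R^d$, and $\gin:=g(0)$. There is $\e_0>0$ such that for $\e\le\e_0$, equation~\eqref{B} has a unique solution $g^\e\in L^\infty(I,X^{\ell,k})$ with data $\gin$, and
$$
\lim_{\e\to0}\|g^\e-g\|_{L^\infty(I,X^{\ell,k})}=0\,.
$$

\noindent$\bullet$ {\rm The ill-prepared case.} Let $\Omega=\R^d$, and let $\gin\in X^{\ell,k}$ be any function such that
$$
(\rho_{\rm in},u_{\rm in},\theta_{\rm in})=\int_{\R^d}\Big(1,v,\frac{|v|^2-d}d\Big)\gin M^{\frac12}\,dv\,.
$$
There is $\e_0>0$ such that for $\e\le\e_0$, equation~\eqref{B} has a unique solution $g^\e\in L^\infty(I,X^{\ell,k})$ with data $\gin$, and for all $p\in[1,\infty)$,
$$
\lim_{\e\to0}\|g^\e-g\|_{L^\infty(I,X^{\ell,k})+L^p(\R^+,L^{\infty,k}_v(W^{\ell,\infty}_x+H^\ell_x))}=0\,.
$$

In both cases uniqueness holds on every subinterval $[0,T']$ of $I$. If $I=\R^+$, then $\e_0$ depends only on the initial data.
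\end{thm}

\begin{Rmk}
This contains Theorem~1 of~\cite{GT}, which assumes in addition that the data are in $L^1$ when $\Omega=\R^2$, and obtains the exponents $2/(d-1)<p<\infty$. We do not look for a rate of convergence.
\end{Rmk}

From~\cite{GT} we keep the general plan: subtract from $g^\e$ the fluid solution, the acoustic waves and the initial layer, and find the remainder by a contraction in a norm with an exponential weight in time. The estimates behind this plan are obtained differently.
\begin{itemize}
\item On bounded time intervals, the energy inequality alone compensates for the factor $1/\e$ in front of $\Gamma$. The passage from $L^2_v$ to $L^\infty_v$ is the classical one, see~\cite{Ukai,BU,Guo10}.
\item A single corrector (Lemma~\ref{lem:corrector}) identifies the limit of the semigroup, the limit of the Duhamel term and the acoustic waves. The frequencies are summed by dominated convergence, so there is no need to regularize the data or to invoke the stability of~\eqref{NSF}. The initial layer is controlled by duality.
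\item Large times are left to the small data theory, since the fluid solution and the waves tend to zero. This replaces all decay rates and the time-weighted spaces used in~\cite{GT} for $\R^2$.
\end{itemize}
Apart from textbook analysis and the symmetries of $Q$, we take from the literature only~\eqref{coercive} and Carleman's change of variables.

Section~\ref{sec:steps} derives the theorem from five propositions. Section~\ref{sec:linear} contains three lemmas on the linear equation, from which the propositions follow in Section~\ref{sec:proofs}. The classical facts that we need on the collision operators and on~\eqref{NSF} are proved in Appendices~\ref{app:coll} and~\ref{app:NSF}.

\section{Main steps of the proof of Theorem~\ref{main}}\label{sec:steps}

\subsection{Main reductions}
For each $\xi$, the operator $\e^{-2}L-i\e^{-1}v\cdot\xi$ with domain $\mathcal D$ is a bounded perturbation of a dissipative multiplication operator. It generates a semigroup $\widehat U^\e(t,\xi)$ on $L^2_v$, whose adjoint is $\widehat U^\e(t,-\xi)$. Let $U^\e(t)$ be the corresponding semigroup on $H$, and
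$$
\Psi^\e(f_1,f_2)(t):=\frac1\e\int_0^tU^\e(t-s)\Gamma(f_1,f_2)(s)\,ds\,.
$$
If $g^\e\in L^\infty([0,T],X)$, then $\nu g^\e$ and $\Gamma(g^\e,g^\e)$ are bounded in $H$ by~\eqref{G1}. Such a function therefore solves~\eqref{B} in the sense of distributions, with data $\gin$, if and only if
\begin{equation}\label{Duhamel}
g^\e=U^\e\gin+\Psi^\e(g^\e,g^\e)\,,
\end{equation}
and it is then continuous with values in $H$.

Let us describe the part of $g^\e-g$ which is not small in $X$. Let $\xi\ne0$ and $\omega:=\xi/|\xi|$. By Lemma~\ref{lem:algebra}, the symmetric operator $\Pi(v\cdot\xi)$ on $N$ has eigenvalues $0$ and $\pm c|\xi|$, where $c:=\sqrt{(d+2)/d}$. The last two are simple, with unit eigenvectors $e_\pm=e_\pm(\omega)$, and
\begin{equation}\label{splitdata}
\Pi\,\widehat g_{\rm in}(\xi)=\widehat g(0,\xi)+\sum_\pm\la\widehat g_{\rm in}(\xi),e_\pm\ra e_\pm\,.
\end{equation}
Since $(v\cdot\omega\mp c)e_\pm$ is a nonzero element of $N^\perp$, the number
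\begin{equation}\label{beta}
\beta:=-\big\la L^{-1}(v\cdot\omega\mp c)e_\pm,(v\cdot\omega\mp c)e_\pm\big\ra
\end{equation}
is positive. By isotropy it depends neither on $\omega$ nor on the sign. We define the acoustic waves $a^\e$, the initial layer $b^\e$ and their sum by
$$
\widehat a^\e(t,\xi):=\sum_\pm e^{\mp ic|\xi|t/\e-\beta|\xi|^2t}\la\widehat g_{\rm in}(\xi),e_\pm\ra e_\pm\,,\qquad b^\e(t):=U^\e(t)\gin^\perp\,,\qquad w^\e:=a^\e+b^\e\,,
$$
with $\widehat a^\e(t,0):=0$. In the well-prepared case $w^\e=0$. We shall prove in both cases that
\begin{equation}\label{goal}
\lim_{\e\to0}\ \sup_{t\in I}\|(g^\e-g-w^\e)(t)\|_X=0\,.
\end{equation}

\subsection{End of the proof of Theorem~\ref{main}}
The following statements are proved in Section~\ref{sec:proofs}. The first three do not involve the limit system.

\begin{prop}\label{prop:bilinear}
The map $\Psi^\e$ sends $\XT\times\XT$ into $\XT$, and for $t\le T$,
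$$
\|\Psi^\e(f_1,f_2)(t)\|_X\lesssim\Big(\int_0^t\|f_1\|_Y^2\|f_2\|_X^2\,ds\Big)^{\frac12}+\e\sup_{[0,t]}\big(\|f_1\|_Y\|f_2\|_X\big)\,.
$$
\end{prop}

\begin{prop}\label{prop:small}
There is $\eta_0>0$, independent of $\e$, with the following property. If $\|f_0\|_X\le\eta_0$, and if $\Pi f_0$ is mean free when $\Omega=\T^d$, then~\eqref{B} has a global solution $f$ with data $f_0$ such that $\sup_{t\ge0}\|f(t)\|_X\lesssim\|f_0\|_X$.
\end{prop}

\begin{prop}\label{prop:unique}
There is $c_0>0$, independent of $\e$ and $T$, such that two solutions $f_1,f_2\in L^\infty([0,T],X)$ to~\eqref{B} with the same data coincide as soon as $\e\|f_1\|_{L^\infty([0,T],X)}\le c_0$.
\end{prop}

\begin{prop}\label{prop:waves}
The function $w^\e$ belongs to $\XT$ for all $T$, and $\|w^\e(t)\|_X\lesssim\|\gin\|_X$. Moreover
$$
\lim_{t\to\infty}\ \sup_{\e\le1}\|w^\e(t)\|_X=0\qquad\text{and}\qquad\lim_{\e\to0}\|w^\e(t)\|_Y=0\quad\text{for each }t>0\,.
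$$
\end{prop}

\begin{prop}\label{prop:limit}
If $[0,T]\subset I$, then $U^\e\gin+\Psi^\e(g,g)-g-w^\e$ tends to $0$ in $\XT$.
\end{prop}

\noindent{\it Step 1: bounded intervals.} Let $[0,T]\subset I$, and let $R$ bound $g+w^\e$ in $\XT$ for all $\e$. The function $g^\e=g+w^\e+h$ solves~\eqref{Duhamel} if and only if
\begin{equation}\label{fixed}
h=r^\e+\Psi^\e(2g+2w^\e+h,h)\,,
\end{equation}
where
$$
r^\e:=\big(U^\e\gin+\Psi^\e(g,g)-g-w^\e\big)+\Psi^\e(w^\e,2g+w^\e)\,.
$$
By Proposition~\ref{prop:waves} and dominated convergence,
\begin{equation}\label{wLp}
\lim_{\e\to0}\int_0^T\|w^\e(t)\|_Y^p\,dt=0\,,\qquad1\le p<\infty\,.
\end{equation}
Hence $r^\e\to0$ in $\XT$, by Propositions~\ref{prop:bilinear} and~\ref{prop:limit}.

Equip $\XT$ with the norm $\|h\|_\lambda:=\sup_{t\le T}e^{-\lambda t}\|h(t)\|_X$. Proposition~\ref{prop:bilinear} gives
$$
\|\Psi^\e(f,h)\|_\lambda\le C(\lambda^{-\frac12}+\e)\|f\|_{\XT}\|h\|_\lambda\,.
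$$
On the ball $\|h\|_\lambda\le e^{-\lambda T}$ we have $\|h\|_{\XT}\le1$, so the right-hand side of~\eqref{fixed} is Lipschitz there with constant $C(\lambda^{-\frac12}+\e)(2R+2)$. Fix $\lambda$ so that this is at most $1/2$ for small $\e$. The ball is invariant as soon as $\|r^\e\|_{\XT}\le e^{-\lambda T}/2$. For small $\e$ we thus get a solution $g^\e\in\XT$ such that
$$
\|g^\e-g-w^\e\|_{\XT}\le2e^{\lambda T}\|r^\e\|_{\XT}\longrightarrow0\,.
$$
By Proposition~\ref{prop:unique}, it is unique if $\e(R+1)\le c_0$. This proves~\eqref{goal} when $I$ is compact.

\smallskip
\noindent{\it Step 2: the case $I=\R^+$.} Let $0<\eta\le\eta_0/2$. By Proposition~\ref{prop:waves} and Lemma~\ref{lem:decay}, there is $T_\eta$ such that
\begin{equation}\label{Teta}
\|g(t)\|_X+\|w^\e(t)\|_X\le\eta\qquad\text{for all }t\ge T_\eta\text{ and }\e\le1\,.
\end{equation}
For $\e$ below some $\e_\eta$, Step~1 provides a solution on $[0,T_\eta]$ within distance $\eta$ of $g+w^\e$. In particular $\|g^\e(T_\eta)\|_X\le2\eta$. On the torus, the mean of $\Pi g^\e$ is conserved by~\eqref{B}, so it vanishes. Proposition~\ref{prop:small} then extends $g^\e$ to $\R^+$, and
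$$
\sup_{t\ge0}\|(g^\e-g-w^\e)(t)\|_X\lesssim\eta\qquad\text{for }\e\le\e_\eta\,.
$$
These solutions are bounded in $X$ uniformly in $t$, $\e$ and $\eta$. By Proposition~\ref{prop:unique}, for $\e$ below a threshold independent of $\eta$, they are unique on every interval $[0,T']$ and so do not depend on $\eta$. The choice $\eta=\eta_0/2$ determines $\e_0$, and letting $\eta\to0$ gives~\eqref{goal}.

\smallskip
\noindent{\it Step 3: conclusion.} In the well-prepared case, \eqref{goal} is the desired statement. In the ill-prepared case it remains to see that $w^\e$ tends to zero in the sum space. Note that $Y$ embeds in $L^{\infty,k}_v(W^{\ell,\infty}_x+H^\ell_x)$. If $I$ is compact we use~\eqref{wLp}. If $I=\R^+$ we use~\eqref{wLp} on $[0,T_\eta]$ and~\eqref{Teta} afterwards, with $\eta$ arbitrarily small. Theorem~\ref{main} is proved.\qed

\section{Estimates on the linear equation}\label{sec:linear}

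\subsection{The energy estimate}
The second inequality below is needed only for Proposition~\ref{prop:small}. Its proof uses a compensating function in the sense of Kawashima~\cite{Kawashima} (see also~\cite{Duan}). We obtain that function by truncating to finite rank the mixed term $\la\nabla_xf,\nabla_vf\ra$ used in~\cite{MN,Briant}.

\begin{lem}\label{lem:energy}
The operators $\widehat U^\e(t,\xi)$ are contractions of $L^2_v$. Let $f_0\in L^2_v$, $F\in L^2([0,T],N^\perp)$, and
$$
f(t):=\widehat U^\e(t,\xi)f_0+\frac1\e\int_0^t\widehat U^\e(t-s,\xi)F(s)\,ds\,,\qquad\Theta:=\|f_0\|^2+\int_0^T\|\nu^{-\frac12}F\|^2\,dt\,.
$$
Then
\begin{equation}\label{energy}
\sup_{[0,T]}\|f\|^2+\frac1{\e^2}\int_0^T\|\nu^{\frac12}f^\perp\|^2\,dt\lesssim\Theta\,.
\end{equation}
If $\xi\ne0$ or $\Pi f_0=0$, there also holds
\begin{equation}\label{hypo}
m(\xi)^2\int_0^T\|\nu^{\frac12}f\|^2\,dt\lesssim\Theta\,.
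\end{equation}
\end{lem}

\begin{proof}
By density we may assume that $f_0\in\mathcal D$ and that $F$ is $C^1$ in time. Then $f$ is a classical solution to
$$
\e\partial_tf=-i(v\cdot\xi)f+\e^{-1}Lf^\perp+F\,.
$$
Since $\la F,f\ra=\la F,f^\perp\ra$, estimate~\eqref{coercive} and Young's inequality give
$$
\frac d{dt}\|f\|^2+\frac{\delta_0}{\e^2}\|\nu^{\frac12}f^\perp\|^2\le\frac1{\delta_0}\|\nu^{-\frac12}F\|^2\,.
$$
This proves the contraction property and~\eqref{energy}. If $\xi=0$ and $\Pi f_0=0$, then $f=f^\perp$ and~\eqref{hypo} follows.

Now let $\xi=|\xi|\omega\ne0$. Let $P$ be the orthogonal projector onto the polynomials of degree at most $3$ multiplied by $M^{\frac12}$, and set
$$
S:=P\,(\omega\cdot\nabla_v)\,P\,,\qquad q(h):=-2\re\la(v\cdot\omega)Sh,h\ra\,.
$$
The operator $S$ is skew-adjoint, and $\nu S$ and $LS$ are bounded uniformly in $\omega$. For $h\in N$ we have $Sh=\omega\cdot\nabla_vh$, hence
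$$
q(h)=-\int(v\cdot\omega)\,\omega\cdot\nabla_v|h|^2\,dv=\|h\|^2\,.
$$
As $q$ is a bounded quadratic form, it follows that $q(h)\ge\|h\|^2-C\|h\|\|h^\perp\|$ for all $h\in L^2_v$. Therefore
\begin{align*}
\e\frac d{dt}\la iSf,f\ra&=|\xi|\,q(f)+2\re\la iSf,\e^{-1}Lf^\perp+F\ra\\
&\ge|\xi|\|f\|^2-C\|f\|\Big((|\xi|+\e^{-1})\|f^\perp\|+\|\nu^{-\frac12}F\|\Big)\,.
\end{align*}
Multiply by $m^2/|\xi|$, where $m=m(\xi)$. Both $m^2/|\xi|$ and $m^2$ are at most $m\le1$, so Young's inequality yields
$$
\frac{m^2}2\|f\|^2\le\frac{\e m^2}{|\xi|}\frac d{dt}\la iSf,f\ra+C\Big(\frac1{\e^2}\|f^\perp\|^2+\|\nu^{-\frac12}F\|^2\Big)\,.
$$
We integrate in time and use~\eqref{energy}. Since $\|\nu^{\frac12}f\|\lesssim\|f\|+\|\nu^{\frac12}f^\perp\|$, this gives~\eqref{hypo}.
\end{proof}

Integrating against $\la\xi\ra^{2\ell}d\xi$ gives the same estimates for $U^\e$, with $H$ in place of $L^2_v$ and $m(D)$ in place of $m(\xi)$.

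\subsection{Pointwise bounds in velocity}

\begin{lem}\label{lem:weight}
Let $f_0\in X$ and $\nu^{-1}G\in\XT$. The solution to
$$
\e^2\partial_tf+\e v\cdot\nabla_xf=Lf+G\,,\qquad f(0)=f_0
$$
belongs to $\XT$, and for $t\le T$,
$$
\|f(t)\|_X\lesssim e^{-\frac{\nu_0t}{2\e^2}}\|f_0\|_X+\sup_{[0,t]}\|f\|_H+\sup_{[0,t]}\|\nu^{-1}G\|_X\,.
$$
\end{lem}

\begin{proof}
Let $\tau_tf(x,v):=f(x-tv/\e,v)$. For each $v$ this is a strongly continuous group of isometries of $H^\ell_x$. The function $f$ is the unique solution in $C([0,T],H)$ to
$$
f(t)=e^{-\nu t/\e^2}\tau_tf_0+\int_0^t\frac\nu{\e^2}e^{-\nu(t-s)/\e^2}\tau_{t-s}\big(\nu^{-1}Kf+\nu^{-1}G\big)(s)\,ds\,.
$$
The terms containing $f_0$ and $G$ belong to $\XT$. By Lemma~\ref{lem:K}, the Volterra operator acting on $f$ maps $\XT$ into itself, and its $n$-th power has norm at most $(CT/\e^2)^n/n!$. Hence $f\in\XT$.

Let $\gamma:=\nu_0/(2\e^2)$ and $y(t):=\sup_{s\le t}e^{\gamma s}\|f(s)\|_X$. For all $v$ we have $\int_0^\infty\nu\e^{-2}e^{-\nu s/\e^2}e^{\gamma s}\,ds\le2$. So~\eqref{Ksmall} gives
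$$
y(t)\le\|f_0\|_X+\frac12y(t)+Ce^{\gamma t}\sup_{[0,t]}\big(\|f\|_H+\|\nu^{-1}G\|_X\big)\,,
$$
and the lemma follows.
\end{proof}

\subsection{The limit at a fixed frequency}
The next lemma is the first step of a Hilbert expansion, performed after filtering out one oscillation in the spirit of~\cite{Schochet}. The frequency $\xi$ is fixed, and no uniformity in $\xi$ is claimed.

\begin{lem}\label{lem:corrector}
Let $\alpha\in\R$, $V:=v\cdot\xi-\alpha$ and $N_\alpha:=\{h\in N:\Pi Vh=0\}$. Let $\phi\in H^1([0,T],N_\alpha)$ and $F\in H^1([0,T],N^\perp)$ be such that, for almost every $t$,
\begin{equation}\label{solvability}
\partial_t\phi+iV\phi_1\perp N_\alpha\,,\qquad\text{where}\quad\phi_1:=L^{-1}(iV\phi-F)\,.
\end{equation}
Then the solution $f^\e$ to
$$
\partial_tf^\e+\frac i\e Vf^\e=\frac1{\e^2}Lf^\e+\frac1\e F\,,\qquad f^\e(0)=\phi(0)
$$
satisfies $\sup_{[0,T]}\|f^\e-\phi\|=O(\e)$.
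\end{lem}

\begin{proof}
Since $\nu L^{-1}$ is bounded on $N^\perp$, we have $\nu\phi_1\in H^1([0,T],L^2_v)$. Let $N'$ be the orthogonal complement of $N_\alpha$ in $N$. By~\eqref{solvability}, and because $\partial_t\phi\in N_\alpha$, the function $\Pi(\partial_t\phi+iV\phi_1)$ is the projection of $iV\phi_1$ onto $N'$. It is therefore $H^1$ in time. The operator $\Pi V$ is symmetric on $N$ with kernel $N_\alpha$, so it is invertible on $N'$. Hence there is $\psi\in H^1([0,T],N')$ such that
$$
F_1:=\partial_t\phi+iV(\phi_1+\psi)\in L^2([0,T],N^\perp)\,.
$$
Using $L\phi=L\psi=0$ and $L\phi_1=iV\phi-F$, we find that $z:=\phi+\e(\phi_1+\psi)-f^\e$ solves
$$
\partial_tz+\frac i\e Vz-\frac1{\e^2}Lz=\frac1\e(\e F_1)+\e\,\partial_t(\phi_1+\psi)\,,\qquad z(0)=\e(\phi_1+\psi)(0)\,.
$$
The semigroup of this equation is $e^{i\alpha t/\e}\widehat U^\e(t,\xi)$. The first source term contributes $O(\e)$ by~\eqref{energy}. The second one and the initial data contribute $O(\e)$ by the contraction property.
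\end{proof}

\section{Proof of Propositions~\ref{prop:bilinear} to~\ref{prop:limit}}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:bilinear}}
Write $\Gamma=\Gamma(f_1,f_2)$, so that $\nu^{-1}\Gamma\in\XT$ by Lemma~\ref{lem:Gamma}. We apply Lemma~\ref{lem:weight} with $G=\e\Gamma$, and then~\eqref{energy} with $F=\Gamma$. This shows that $\Psi^\e(f_1,f_2)\in\XT$ and
\begin{equation}\label{Psi}
\|\Psi^\e(f_1,f_2)(t)\|_X\lesssim\|\nu^{-\frac12}\Gamma\|_{L^2([0,t],H)}+\e\sup_{[0,t]}\|\nu^{-1}\Gamma\|_X\,.
\end{equation}
It remains to insert~\eqref{G1}.\qed

\subsection{Proof of Proposition~\ref{prop:small}}
Let $\mathcal E$ be the Banach space of functions which belong to $\XT$ for all $T$ and satisfy
$$
\|f\|_{\mathcal E}:=\sup_{t\ge0}\|f(t)\|_X+\|\nu^{\frac12}m(D)f\|_{L^2(\R^+,H)}<\infty\,.
$$
Lemmas~\ref{lem:energy} and~\ref{lem:weight} give $\|U^\e f_0\|_{\mathcal E}\lesssim\|f_0\|_X$. From~\eqref{Psi} and~\eqref{hypo}, followed by~\eqref{G3} and~\eqref{G1}, we get
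$$
\|\Psi^\e(f_1,f_2)\|_{\mathcal E}\lesssim\|\nu^{-\frac12}\Gamma(f_1,f_2)\|_{L^2(\R^+,H)}+\sup_{t\ge0}\|\nu^{-1}\Gamma(f_1,f_2)\|_X\lesssim\|f_1\|_{\mathcal E}\|f_2\|_{\mathcal E}\,.
$$
If $\|f_0\|_X$ is small, $f\mapsto U^\e f_0+\Psi^\e(f,f)$ is thus a contraction of the ball of radius $2\|U^\e f_0\|_{\mathcal E}$ in~$\mathcal E$.\qed

\subsection{Proof of Proposition~\ref{prop:unique}}
Set $f:=f_1+f_2$ and $h:=f_2-f_1=\Psi^\e(f,h)$. Let $[0,t_0]$ be the largest interval on which $h$ vanishes, and suppose that $t_0<T$. Since $f=2f_1+h$ and $h$ is continuous in $H$, we have $\e\|f\|_H\lesssim c_0$ on $[0,t_1]$ for some $t_1>t_0$. We use~\eqref{energy}, \eqref{G2} and the bound $\|\nu^{\frac12}h\|_H\lesssim\|\nu^{\frac12}h^\perp\|_H+\|h\|_H$ to get, for $t\le t_1$,
$$
\|h(t)\|_H^2+\frac1{\e^2}\int_0^t\|\nu^{\frac12}h^\perp\|_H^2\,ds\lesssim\frac{c_0^2}{\e^2}\int_0^t\|\nu^{\frac12}h^\perp\|_H^2\,ds+\int_0^t\|f\|_X^2\|h\|_H^2\,ds\,.
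$$
If $c_0$ is small, the first term on the right is absorbed. Gronwall's lemma gives $h=0$ on $[0,t_1]$, a contradiction.\qed

\subsection{Proof of Proposition~\ref{prop:waves}}
We may assume that $\Omega=\R^d$, since $w^\e=0$ on the torus. We check the statements for $b^\e$ and $a^\e$ separately.

\smallskip
\noindent$\bullet$ {\it The initial layer.} Lemmas~\ref{lem:energy} and~\ref{lem:weight} show that $b^\e\in\XT$ and $\|b^\e(t)\|_X\lesssim\|\gin\|_X$. Let $(n_j)$ be an orthonormal basis of $N$. For $h\in N^\perp$, taking adjoints gives
$$
\|\widehat U^\e(t,\xi)h\|^2=\|(\widehat U^\e(t,\xi)h)^\perp\|^2+\sum_j\big|\big\la h,(\widehat U^\e(t,-\xi)n_j)^\perp\big\ra\big|^2\,.
$$
By~\eqref{energy}, the integral of the right-hand side over $\R^+$ is at most $C\e^2\|h\|^2$. The left-hand side is nonincreasing in $t$, so it is at most $C\e^2\|h\|^2/t$. Hence $\|b^\e(t)\|_H\lesssim\e t^{-\frac12}\|\gin\|_H$. Lemma~\ref{lem:weight} on the interval $[t/2,t]$ now yields
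$$
\|b^\e(t)\|_X\lesssim\Big(e^{-\frac{\nu_0t}{4\e^2}}+\frac\e{\sqrt t}\Big)\|\gin\|_X\lesssim\frac\e{\sqrt t}\|\gin\|_X\,,
$$
which implies both limits.

\smallskip
\noindent$\bullet$ {\it The acoustic waves.} The function $a^\e$ takes values in $N$, is continuous in $H$, and satisfies
\begin{equation}\label{abound}
\|\widehat a^\e(t,\xi)\|\le e^{-\beta|\xi|^2t}\|\widehat g_{\rm in}(\xi)\|\,.
\end{equation}
This gives the uniform bound, and the first limit by dominated convergence.

For the second limit, recall that $\|e^{i\tau|D|}\varphi\|_{L^\infty}\to0$ as $|\tau|\to\infty$ whenever $\widehat\varphi\in L^1$. Indeed, by density we may assume that $\widehat\varphi\in C_c^\infty(\R^d\setminus\{0\})$. Two integrations by parts in the radial variable then give
$$
|e^{i\tau|D|}\varphi(x)|\le C_\varphi\int_{\Sp^{d-1}}\la\tau+x\cdot\omega\ra^{-2}\,d\omega\,.
$$
This is $O(|\tau|^{-2})$ if $|x|\le|\tau|/2$. Otherwise it is $O(|\tau|^{-\frac12})$, because the set of $\omega$ for which $x\cdot\omega$ lies in a given unit interval has measure $O(|x|^{-\frac12})$.

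Now fix $t>0$. In the basis $(n_j)$, each coordinate of each $x$-derivative of $a^\e(t)$ has the form $\sum_\pm e^{\mp ict|D|/\e}\varphi_\pm$. Here $\varphi_\pm$ does not depend on $\e$, and $\widehat\varphi_\pm\in L^1$ thanks to the factor $e^{-\beta|\xi|^2t}$. So $a^\e(t)\to0$ in $L^{\infty,k}_vW^{\lceil\ell\rceil,\infty}_x$, and hence in $Y$.\qed

\subsection{Proof of Proposition~\ref{prop:limit}}
Set
$$
f^\e:=U^\e\Pi\gin+\Psi^\e(g,g)\qquad\text{and}\qquad\varphi^\e:=g+a^\e\,.
$$
By the definition of $b^\e$, we have to show that $f^\e-\varphi^\e\to0$ in $\XT$.

\smallskip
\noindent{\it Step 1: convergence at each frequency.} The components of $(u,\theta)$ lie in $H^1([0,T],L^2_x)$. So do their products, since they are bounded functions. Now $g$ and $\Gamma(g,g)$ are finite sums of such functions multiplied by fixed elements of $L^2_v$. So for almost every $\xi$, the functions
$$
\phi:=\widehat g(\cdot,\xi)\qquad\text{and}\qquad F:=\widehat{\Gamma(g,g)}(\cdot,\xi)
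$$
are $H^1$ in time. By Lemma~\ref{lem:algebra} they satisfy the assumptions of Lemma~\ref{lem:corrector} with $\alpha=0$. This is also true at the frequency $\xi=0$ of the torus, where $\phi=0$ and $V=0$. Thus for almost every $\xi$, the Fourier transform of $U^\e g(0)+\Psi^\e(g,g)$ converges to $\widehat g(\cdot,\xi)$ in $C([0,T],L^2_v)$.

Next take $\xi\neq0$, $\alpha=\pm c|\xi|$, $F=0$ and $\phi=e^{-\beta|\xi|^2t}e_\pm$. Then $N_\alpha$ is spanned by $e_\pm$, and~\eqref{solvability} reads $\beta|\xi|^2=-\la L^{-1}Ve_\pm,Ve_\pm\ra$, which is~\eqref{beta}. Lemma~\ref{lem:corrector} gives
$$
\sup_{t\le T}\big\|\widehat U^\e(t,\xi)e_\pm-e^{\mp ic|\xi|t/\e-\beta|\xi|^2t}e_\pm\big\|\longrightarrow0\,.
$$
In view of~\eqref{splitdata}, we have shown that $\sup_{t\le T}\|(\widehat f^\e-\widehat\varphi^\e)(t,\xi)\|\to0$ for almost every $\xi$.

\smallskip
\noindent{\it Step 2: convergence in $H$.} There holds
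$$
\sup_{t\le T}\big(\|\widehat f^\e\|^2+\|\widehat a^\e\|^2+\|\widehat g\|^2\big)(t,\xi)\lesssim\|\widehat g_{\rm in}(\xi)\|^2+\int_0^T\|\widehat{\Gamma(g,g)}(t,\xi)\|^2\,dt\,.
$$
For $f^\e$ this is~\eqref{energy}, for $a^\e$ it is~\eqref{abound}, and for $g$ it follows from these two bounds and Step~1. The right-hand side is integrable against $\la\xi\ra^{2\ell}d\xi$ by~\eqref{G1}. Dominated convergence gives $\sup_{[0,T]}\|f^\e-\varphi^\e\|_H\to0$.

\smallskip
\noindent{\it Step 3: convergence in $X$.} Let $J_n$ be the Fourier truncation to $|\xi|\le n$. The function $\varphi^\e$ takes values in $N$, the set $g([0,T])$ is compact in $H$, and~\eqref{abound} holds. Therefore
$$
\delta_n:=\sup_{\e\le1}\|(\mathrm{Id}-J_n)\varphi^\e\|_{\XT}\xrightarrow[n\to\infty]{}0\,.
$$
We apply Lemma~\ref{lem:weight} to $f^\e-J_n\varphi^\e$. Its initial value is $(\mathrm{Id}-J_n)\varphi^\e(0)$, and since $L\varphi^\e=0$ its source is
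$$
G=\e\Gamma(g,g)-(\e^2\partial_t+\e v\cdot\nabla_x)J_n\varphi^\e\,.
$$
For fixed $n$, the functions $\e\partial_tJ_n\varphi^\e$ and $\nabla_xJ_n\varphi^\e$ are bounded in $\XT$, by~\eqref{NSF} and the formula for $a^\e$. Hence $\|\nu^{-1}G\|_{\XT}=O(\e)$. Together with Step~2, Lemma~\ref{lem:weight} gives $\limsup_{\e\to0}\|f^\e-\varphi^\e\|_{\XT}\lesssim\delta_n$, and we let $n\to\infty$.\qed

\appendix

\section{Results on the collision operators}\label{app:coll}

The bounds of this appendix are variants of those of Grad~\cite{Grad} and Ukai~\cite{Ukai}. We prove them in the form used above, in both dimensions.

\begin{lem}\label{lem:K}
The operator $K$ is symmetric and bounded on $L^2_v$. It is bounded on $X$ and on $\XT$, and
\begin{equation}\label{Ksmall}
\|\nu^{-1}Kf\|_X\le\frac14\|f\|_X+C\|f\|_H\,.
\end{equation}
\end{lem}

\begin{proof}
Changing $\sigma$ into $-\sigma$ in one of the gain terms, we have
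$$
Kh=\int|v-v_*|\,M_*^{\frac12}\Big(2(M'_*)^{\frac12}h'-M^{\frac12}h_*\Big)\,d\sigma\,dv_*\,.
$$
In Carleman's variables $v'=v+z$, $v'_*=v+y$, $v_*=v+y+z$, with $z\in\R^d$ and $y\in z^\perp$, there holds $d\sigma\,dv_*=2^{d-1}|z|^{-1}|y+z|^{2-d}\,dy\,dz$ (see~\cite[Appendix~A]{Silvestre}). So $K$ has the symmetric kernel
\begin{align*}
\kappa(v,v+z)={}&\frac{2^d}{|z|}\int_{z^\perp}|y+z|^{3-d}M^{\frac12}(v+y)M^{\frac12}(v+y+z)\,dy\\
&-|\Sp^{d-1}|\,|z|\,M^{\frac12}(v)M^{\frac12}(v+z)\,.
\end{align*}
Write $z=r\omega$ with $r=|z|$, and $v=a\omega+v_\perp$ with $a=v\cdot\omega$. For $y\in z^\perp$,
$$
|v+y|^2+|v+y+z|^2=2|v_\perp+y|^2+a^2+(a+r)^2\ge2|v_\perp+y|^2+\frac{a^2+r^2}3\,.
$$
Integrating in $y$, and absorbing powers of $r$ in the Gaussian, we get
$$
|\kappa(v,v+r\omega)|\lesssim\la v\ra\,r^{1-d}e^{-(r^2+(v\cdot\omega)^2)/16}\,.
$$
Now $\int_{\Sp^{d-1}}e^{-(v\cdot\omega)^2/16}\,d\omega\lesssim\la v\ra^{-1}$ and $\la v\ra\le\la r\ra\la v+z\ra$. Hence for $j\ge0$ and $0<\delta\le\infty$,
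\begin{equation}\label{Schur}
\int_{|z|<\delta}|\kappa(v,v+z)|\frac{\la v\ra^j}{\la v+z\ra^j}\,dz\lesssim\int_0^\delta\la r\ra^je^{-r^2/16}\,dr\,.
\end{equation}
Take $\delta=\infty$. With $j=0$ we get the bound on $L^2_v$ by Schur's test, and with $j=k$ the bounds in the norms of $X$ and $\XT$. With $j=k+1$ we see that the decay condition as $|v|\to\infty$ is preserved, since functions with bounded support in $v$ are dense in these two spaces.

For~\eqref{Ksmall}, take $\delta$ small. By~\eqref{Schur}, the regions $|z|<\delta$ and $|v|>1/\delta$ contribute at most $C\delta\|f\|_X$ to $\|\nu^{-1}Kf\|_X$. In the remaining region, $\la v\ra^k\kappa(v,v+z)$ is bounded in $L^2_z$ uniformly in $v$. By the Cauchy-Schwarz inequality it contributes at most $C_\delta\|f\|_H$.
\end{proof}

\begin{lem}\label{lem:Gamma}
The map $\nu^{-1}\Gamma$ sends $\XT\times\XT$ into $\XT$. For $f_1,f_2\in X$ and $\Gamma=\Gamma(f_1,f_2)$,
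\begin{align}
\|\Gamma\|_H&\lesssim\|\nu^{-1}\Gamma\|_X\lesssim\|f_1\|_Y\|f_2\|_X\,,\label{G1}\\
\|\nu^{-\frac12}\Gamma\|_H&\lesssim\|f_1\|_H\|\nu^{\frac12}f_2\|_H+\|\nu^{\frac12}f_1\|_H\|f_2\|_H\,,\label{G2}\\
\|\nu^{-\frac12}\Gamma\|_H&\lesssim\|f_1\|_X\|\nu^{\frac12}m(D)f_2\|_H+\|\nu^{\frac12}m(D)f_1\|_H\|f_2\|_X\,.\label{G3}
\end{align}
\end{lem}

\begin{proof}
Let $\Gamma_+$ be given by~\eqref{Gamma} with four plus signs, and let $h_1,h_2$ be nonnegative functions of $v$. Since $\la v\ra\le\la v'\ra\la v'_*\ra$, we have for $j\ge0$
\begin{equation}\label{Ginf}
\|\la v\ra^j\nu^{-1}\Gamma_+(h_1,h_2)\|_{L^\infty}\lesssim\|\la v\ra^jh_1\|_{L^\infty}\|\la v\ra^jh_2\|_{L^\infty}\,.
\end{equation}
The Cauchy-Schwarz inequality and the exchange of pre- and post-collisional velocities give
\begin{equation}\label{Gtwo}
\begin{aligned}
\|\nu^{-\frac12}\Gamma_+(h_1,h_2)\|^2&\lesssim\iint|v-v_*|\,h_{1*}^2h_2^2\,dv_*\,dv\\
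&\lesssim\|h_1\|^2\|\nu^{\frac12}h_2\|^2+\|\nu^{\frac12}h_1\|^2\|h_2\|^2\,.
\end{aligned}
\end{equation}
Both $W^{\lceil\ell\rceil,\infty}$ and $H^\ell$ act on $H^\ell$ by multiplication. So by Minkowski's inequality, pointwise in~$v$,
$$
\|\Gamma(f_1,f_2)\|_{H^\ell_x}\lesssim\Gamma_+\big(\|f_1\|_{W^{\lceil\ell\rceil,\infty}_x+H^\ell_x},\|f_2\|_{H^\ell_x}\big)\,.
$$
This proves~\eqref{G1} and~\eqref{G2}. The same argument in the algebra $C([0,T],H^\ell_x)$, with $j=k$ and $j=k+1$ in~\eqref{Ginf}, proves the first statement by density.

In the same way, \eqref{G3} follows from~\eqref{Gtwo} and the product law
$$
\|ab\|_{H^\ell}\lesssim\|a\|_{H^\ell}\|m(D)b\|_{H^\ell}+\|m(D)a\|_{H^\ell}\|b\|_{H^\ell}\,.
$$
This law reduces to the algebra property on the torus, and also on $\R^d$ if one factor has its spectrum in $|\xi|\ge1$. If both factors have their spectrum in $|\xi|\le1$, it follows from
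\begin{equation}\label{GN}
\|\widehat{ab}\|_{L^2(|\xi|\le2)}\lesssim\|ab\|_{L^{d/(d-1)}}\lesssim\|\nabla(ab)\|_{L^1}\le\|a\|_{L^2}\|\nabla b\|_{L^2}+\|\nabla a\|_{L^2}\|b\|_{L^2}\,.
\end{equation}
Here we have used the Hausdorff-Young and Sobolev inequalities, and~\eqref{GN} holds for all $a,b\in H^1(\R^d)$.
\end{proof}

\section{Results on the limit equation}\label{app:NSF}

\subsection{Kinetic form of the Navier-Stokes-Fourier system}
The functions
$$
\chi:=\frac{|v|^2-d-2}2M^{\frac12}\,,\qquad\zeta:=\frac{|v|^2}{\sqrt{d(d+2)}}M^{\frac12}\,,\qquad v_1M^{\frac12},\dots,v_dM^{\frac12}
$$
form an orthogonal basis of $N$. All have norm one except $\chi$. Moreover $B=v\chi$, and Gaussian moments give $\|\chi\|^2=\|B_i\|^2=(d+2)/2$. The second part of the next lemma is the computation of~\cite{BGL}.

\begin{lem}\label{lem:algebra}
Let $\xi=|\xi|\omega\ne0$. The kernel $N_0$ of $\Pi(v\cdot\xi)$ on $N$ is spanned by $\chi$ and the functions $(b\cdot v)M^{\frac12}$ with $b\cdot\xi=0$. The other eigenvalues are $\pm c|\xi|$, with unit eigenvectors
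$$
e_\pm:=2^{-\frac12}\big(\zeta\pm(\omega\cdot v)M^{\frac12}\big)\,,
$$
and~\eqref{splitdata} holds. Furthermore, for almost every $(t,\xi)$ with $\xi\neq0$, we have $\widehat g\in N_0$ and
$$
\partial_t\widehat g+i(v\cdot\xi)\widehat g_1\perp N_0\,,\qquad\text{where}\quad g_1:=L^{-1}\big(v\cdot\nabla_xg-\Gamma(g,g)\big)\,.
$$
\end{lem}

\begin{proof}
We have $v\chi=B$ and $v_iv_jM^{\frac12}=A_{ij}+c\,\delta_{ij}\zeta$. So $\Pi(v\cdot\xi)$ sends $\chi$ to $0$ and $(b\cdot v)M^{\frac12}$ to $c(b\cdot\xi)\zeta$. By symmetry it sends $\zeta$ to $c(\xi\cdot v)M^{\frac12}$. This gives the eigenvectors. Since $\rho=-\theta$,
$$
g=(u\cdot v)M^{\frac12}+\theta\chi\,,
$$
and $\widehat g\in N_0$ because $\Div u=0$. This proves~\eqref{splitdata} in the well-prepared case. In the ill-prepared case, $\la\gin,\chi\ra/\|\chi\|^2=(d\,\theta_{\rm in}-2\rho_{\rm in})/(d+2)=\bar\theta_{\rm in}$ and $\mathbb P\la\gin,vM^{\frac12}\ra=\bar u_{\rm in}$. So $\widehat g(0,\xi)$ is the projection of $\widehat g_{\rm in}(\xi)$ onto $N_0$, and~\eqref{splitdata} holds again.

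The polynomial $\varphi:=M^{-\frac12}g$ satisfies $\varphi+\varphi_*=\varphi'+\varphi'_*$. Squaring this identity shows that $\Gamma(g,g)=-\frac12L(\varphi^2M^{\frac12})$. Also $v\cdot\nabla_xg=A:\nabla u+B\cdot\nabla\theta$, so
$$
g_1=L^{-1}A:\nabla u+L^{-1}B\cdot\nabla\theta+\tfrac12(\varphi^2M^{\frac12})^\perp\,.
$$
By isotropy and the definition of $\mu_1,\mu_2$,
$$
\la L^{-1}A_{ij},A_{pq}\ra=-\mu_1\Big(\delta_{ip}\delta_{jq}+\delta_{iq}\delta_{jp}-\frac2d\delta_{ij}\delta_{pq}\Big)\,,\qquad\la L^{-1}B_i,B_j\ra=-\frac{d+2}2\mu_2\delta_{ij}\,,
$$
while $\la L^{-1}A_{ij},B_p\ra=0$ by parity. Computing the Gaussian moments of $\varphi^2$, we obtain
$$
\la g_1,A\ra=u\otimes u-\frac{|u|^2}d\mathrm{Id}-\mu_1(\nabla u+\nabla u^{\mathsf T})\,,\qquad\la g_1,B\ra=\frac{d+2}2(\theta u-\mu_2\nabla\theta)\,.
$$
Since $g_1\perp\zeta$, system~\eqref{NSF} now gives
\begin{align*}
\mathbb P\la\partial_tg+v\cdot\nabla_xg_1,vM^{\frac12}\ra&=\mathbb P\big(\partial_tu+\Div\la g_1,A\ra\big)=0\,,\\
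\la\partial_tg+v\cdot\nabla_xg_1,\chi\ra&=\tfrac{d+2}2\,\partial_t\theta+\Div\la g_1,B\ra=0\,.
\end{align*}
In Fourier variables, this is the required orthogonality.
\end{proof}

\subsection{Large time behaviour}
We only need global solutions to tend to zero, with no rate. The proof combines a splitting of frequencies, as in Schonbek~\cite{Schonbek}, with a time dependent norm, as in Foias and Temam~\cite{FT}.

\begin{lem}\label{lem:decay}
If $I=\R^+$, then $\|g(t)\|_X\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
We must show that $Z:=(u,\theta)$ tends to zero in $H^\ell$. The energy identities for $u$ and $\theta$ give $Z\in L^\infty(\R^+,L^2)$ and $\nabla Z\in L^2(\R^+,L^2)$. With $\mu:=\min(\mu_1,\mu_2)$, the equations and Young's inequality also give
\begin{equation}\label{Zhat}
\partial_t|\widehat Z|^2+\mu|\xi|^2|\widehat Z|^2\le\mu^{-1}|\widehat{u\otimes Z}|^2\,.
\end{equation}
On $\R^d$, the right-hand side is integrable over $\R^+\times\{|\xi|\le1\}$ by~\eqref{GN}. Hence
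$$
\delta(r):=\sup_{t\ge0}\int_{|\xi|\le r}|\widehat Z(t,\xi)|^2\,d\xi\xrightarrow[r\to0]{}0\,.
$$
On the torus this is obvious, because $Z$ is mean free. For $r\le1$ we have $\|Z\|_{H^1}^2\lesssim\delta(r)+r^{-2}\|\nabla Z\|_{L^2}^2$. It follows that $\int_{t-2}^{t-1}\|Z\|_{H^1}^2\,d\tau\to0$ as $t\to\infty$. We can therefore choose $t_0=t_0(t)\in[t-2,t-1]$ such that $\|Z(t_0)\|_{H^1}\to0$.

Let $s(\tau)$ be the affine function such that $s(t_0)=1$ and $s(t)=\ell$. For $\tau\in[t_0,t]$, set
$$
y(\tau):=\int\la\xi\ra^{2s(\tau)}|\widehat Z(\tau,\xi)|^2\,d\xi\,,\qquad z(\tau):=\int\la\xi\ra^{2s(\tau)+2}|\widehat Z(\tau,\xi)|^2\,d\xi\,.
$$
As $0\le s'\le\ell$, we have $2s'\log\la\xi\ra-\mu|\xi|^2\le C-\frac\mu4\la\xi\ra^2$. As $s+1\ge2>d/2$, we also have
$$
\|u\otimes Z\|_{H^s}^2\lesssim\|\widehat Z\|_{L^1}^2\|Z\|_{H^s}^2\lesssim zy\,,
$$
uniformly in $s\in[1,\ell]$. So~\eqref{Zhat} implies $y'+(\frac\mu4-Cy)z\le Cy$. When $y(t_0)$ is small enough, a continuity argument gives $y(t)\le e^{2C}y(t_0)$. Thus $\|Z(t)\|_{H^\ell}\lesssim\|Z(t_0)\|_{H^1}$ for large $t$, which concludes the proof.
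\end{proof}

\end{document}
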